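\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bTh}{\mathbf{\Theta}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Es}{\operatorname{Es}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the volume growth theorem for the\\ four-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

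\begin{document}
\maketitle

\begin{abstract}
Halberstam and Hutchcroft proved that an intrinsic $n$-ball in the uniform spanning tree of $\Z^4$ has volume $n^2(\log n)^{-1/3+o(1)}$ and lies within distance $n^{1/2}(\log n)^{1/6+o(1)}$ of its centre. We give a short proof of their theorem. Beyond textbook facts, it uses only Lawler's bound on the escape probability of loop-erased random walk and the order of the mean capacity of a random walk range.
\end{abstract}

\section{Introduction}

The random fractals produced by critical models in high dimensions usually resemble critical branching trees: their intrinsic balls grow quadratically, and a random walk on them travels a distance $n^{1/3}$ in $n$ steps. This is known as \emph{Alexander--Orbach} behaviour. At the upper-critical dimension the same exponents should persist, but with polylogarithmic corrections. Halberstam and Hutchcroft \cite{HH} computed these corrections for the uniform spanning tree, whose upper-critical dimension is four. Their main theorem determines the volume and the spatial extent of intrinsic balls, and its proof takes up most of their paper. Our purpose is to give a simpler proof of that theorem.

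\subsection{The uniform spanning tree}

Let $\Lambda(x,r)$ be the $\ell^\infty$ ball of radius $r$ about $x\in\Z^4$, let $\Lambda(r)=\Lambda(0,r)$, and let $H_R$ be the graph obtained from $\Z^4$ by identifying all vertices outside $\Lambda(R)$ to one vertex $\partial$. The \textbf{uniform spanning tree} $\fT$ of $\Z^4$ is the weak limit of the uniform spanning trees of $H_R$. It is almost surely connected and one-ended \cite{Pem,BLPS}, so each vertex starts a unique infinite simple path in $\fT$, called its \textbf{future}. By Wilson's algorithm \cite{Wilson,BLPS}, the future $\eta$ of the origin is a loop-erased random walk. We write $\fB(x,n)$ for the ball of radius $n$ about $x$ in the graph metric $d_\fT$ of $\fT$, and $\fB(n)=\fB(0,n)$. See \cite{LP} for background.

The exponent $1/3$ comes from Lawler's analysis of four-dimensional loop-erased walk \cite{Law95}, later sharpened with Sun and Wu \cite{LSW}. Hutchcroft and Sousi \cite{HS} built on it to study the \textbf{past} of the origin, the set of vertices whose future contains $0$. The volume estimates of \cite{HH} use Lawler's concentration and cut-time estimates together with several results of \cite{HS}: a bound on typical times, a bound on extrinsic volume, concentration for the capacity of loop-erased walk, and a one-arm estimate for the $0$-wired forest. Recently Liu \cite{Liu} obtained the local scaling limit of $\fT$ in the Gromov-weak sense, including the limit law of the rescaled volume and the exact asymptotics of its mean. Those volume results are finer than ours, but they rest on a considerably longer analysis, and Gromov-weak convergence does not control the spatial extent of a whole ball.

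\subsection{Asymptotic notation}

We follow \cite{HH}. The symbols $\preceq$, $\succeq$ and $\asymp$ denote relations that hold up to positive constant factors, which depend only on the parameters shown as subscripts. The constants $c,C>0$ may change from line to line. For positive random variables, $A_n=\bO(B_n)$ and $B_n=\bOm(A_n)$ both mean that $(A_n/B_n)$ is tight. The symbol $\bTh$ means $\bO$ and $\bOm$ together. A term $o(1)$ is non-negative, and inside $\Theta$ or $\bTh$ it may differ between the upper and lower bounds. Non-integer times and lengths are rounded down.

\subsection{Statement of results}

Our main result is \cite[Theorem 1.1]{HH}, with a rate of convergence in its last assertion.

\begin{theorem}[Volume growth]\label{thm:main}
As $n\to\infty$,
\[
|\fB(n)|=\bTh\left(\frac{n^2}{(\log n)^{1/3-o(1)}}\right)
\qquad\text{and}\qquad
\E|\fB(n)|=\Theta\left(\frac{n^2}{(\log n)^{1/3-o(1)}}\right),
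\]
where both lower bounds hold without the $o(1)$. Moreover, for every $\delta>0$ and $p\ge1$,
\begin{equation}\label{eq:contain}
\P\Bigl(\fB(n)\nsubseteq\Lambda\bigl(n^{1/2}(\log n)^{1/6+\delta}\bigr)\Bigr)\preceq_{\delta,p}(\log n)^{-p}.
\end{equation}
\end{theorem}

The proof quotes no result from \cite{HH}, \cite{HS} or \cite{Liu}. The simplification comes from two changes of viewpoint.

For the upper bound we treat a path in the tree as a whole, instead of splitting it where the futures of its endpoints meet. Classical determinant formulas then give the exact identity
\begin{equation}\label{eq:intro}
\E|\fB(n)|=\sum_{t\ge0}\bE\bigl[\Cp(L_t);\,|L_t|\le n\bigr],
\end{equation}
where $L_t$ is the loop-erasure of a $t$-step random walk and $\Cp$ is capacity. The terms are $O(t/\log t)$ and the sum can be truncated near $t=n(\log n)^{1/3}$, which gives the answer.

For the lower bound we root Wilson's algorithm at a given path, and drive the walks from all vertices by the same stacks of arrows. Two such walks are independent until their traces meet. This leads to a single lemma saying that a path of large capacity has a large volume attached to it. The lemma gives the lower bound without cut times or covering arguments, and it gives \eqref{eq:contain} without any one-arm estimate.

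Several ingredients are borrowed. The truncation is a streamlined form of the typical time method of \cite[Section 8]{HS}, and \eqref{eq:intro} is a relative of the occupation identities in \cite{HS,Liu}. Counting well-behaved walks that hit the future of the origin, with second moments weighted by the equilibrium measure, is an idea from \cite{HH}. So is deducing containment from a first-moment bound on distant points. Our bound on the capacity of loop-erased walk is a quantitative form of an argument of Lyons, Peres and Schramm \cite{LPS}; sharper results are in \cite{HS,Mar}.

Theorem~\ref{thm:main} implies the random walk estimates of \cite[Theorem 1.2]{HH}. Let $Y$ be simple random walk on $\fT$ from $0$, with transition probabilities $p^\fT_n$ and conditional law $\bP^\fT$ given $\fT$. Let $\tau_n$ be its exit time from $\fB(n)$.

\begin{theorem}[Random walk asymptotics]\label{thm:walk}
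As $n\to\infty$,
\begin{gather*}
d_\fT(0,Y_n),\ \max_{i\le n}d_\fT(0,Y_i)=\bTh\bigl(n^{1/3}(\log n)^{1/9-o(1)}\bigr),\qquad
\max_{i\le n}\|Y_i\|_\infty=\bTh\bigl(n^{1/6}(\log n)^{2/9+o(1)}\bigr),\\
p^\fT_{2n}(0,0)=\bTh\bigl(n^{-2/3}(\log n)^{1/9-o(1)}\bigr),\qquad
\#\{Y_i:i\le n\}=\bTh\bigl(n^{2/3}(\log n)^{-1/9+o(1)}\bigr),\\
\tau_n,\ \bE^\fT[\tau_n]=\bTh\bigl(n^{3}(\log n)^{-1/3+o(1)}\bigr).
\end{gather*}
\end{theorem}

We include the deduction in Section~\ref{sec:walk} for completeness. It follows \cite{HH} and, as there, uses results of \cite{HS}. Its only new feature is that it needs no lower bound on effective resistance.

\section{Intrinsic volume growth}

This section proves Theorem~\ref{thm:main}. We first collect what we need about random walks.

\medskip
\noindent\textbf{Simple random walk.} Under $\bP_x$, let $X$ be simple random walk on $\Z^4$ from $x$, and write $\bP=\bP_0$. Let $p_t$ be its transition kernel and $G=\sum_t p_t$ its Green's function. We use the standard bounds \cite{LL}
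\begin{gather}
p_t(x,y)\preceq (t+1)^{-2},\qquad \sum_{y\in\Lambda(x,r)}G(x,y)\preceq r^2,\label{eq:green}\\
\bP\bigl(X[0,t]\nsubseteq\Lambda(r)\bigr)\preceq e^{-cr^2/t},\qquad \bP\bigl(X[t,\infty)\cap\Lambda(r)\ne\emptyset\bigr)\preceq r^2/t.\label{eq:exit}
\end{gather}
The first of these implies, for $t\ge2$ and all $x,y$, that
\begin{equation}\label{eq:bubble}
\bE_x\sum_{s=0}^tG(X_s,y)=\sum_{s=0}^t\sum_{u\ge s}p_u(x,y)\preceq\log t.
\end{equation}
For finite $S\subset\Z^4$, let $e_S(y)=\mathbf 1(y\in S)\bP_y(X[1,\infty)\cap S=\emptyset)$ and $\Cp(S)=\sum_ye_S(y)$. Capacity is increasing in $S$ and at most $|S|$, and the last-exit decomposition gives
\begin{equation}\label{eq:hit}
h_S(x):=\bP_x(X\text{ hits }S)=\sum_yG(x,y)e_S(y).
\end{equation}
The following are the only two substantial results that we quote in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:inputs}
Let $X$ and $X'$ be independent walks from $0$, and let $\eta$ be the loop-erasure of $X$. Then for $k\ge2$ and $q\ge1$:
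\begin{enumerate}
\item[(a)] \emph{(\cite{Law95}; see \cite[Theorem 1.1]{LSW}.)} $\bE\bigl[\bP(X'[1,k]\cap\eta=\emptyset\mid\eta)^q\bigr]\preceq_q(\log k)^{-q/3}$.
\item[(b)] \emph{(See \cite{ASS}.)} $\bE\Cp(X[0,k])\preceq k/\log k$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Loop-erased random walk.} Write $L_t$ for the chronological loop-erasure of $X[0,t]$. For a simple path $\gamma=(\gamma_0,\dots,\gamma_m)$, write $|\gamma|=m$ and define
\[
w(\gamma)=\sum_{t\ge0}\bP_{\gamma_0}(L_t=\gamma),\qquad \Es_k(\gamma)=\bP_{\gamma_m}\bigl(X[1,k]\cap\gamma=\emptyset\bigr).
\]
A walk with loop-erasure $\gamma$ consists of the steps of $\gamma$ together with, for each $0\le i\le m$, a loop at $\gamma_i$ in $D_i=\Z^4\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$. Let $p^D_t$ be the kernel of the walk killed on leaving $D$, and let $G^z_D=\sum_tz^tp^D_t$ for $0<z\le1$. We obtain the classical formula \cite{LL,LeJan}
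\begin{equation}\label{eq:det}
\sum_{t\ge0}z^t\,\bP_{\gamma_0}(L_t=\gamma)=\Bigl(\frac z8\Bigr)^m\prod_{i=0}^mG^z_{D_i}(\gamma_i,\gamma_i)=\Bigl(\frac z8\Bigr)^m\det\bigl(G^z_{\Z^4}(\gamma_i,\gamma_j)\bigr)_{i,j=0}^m,
\end{equation}
in which the factors of the product are the successive Schur complements of the matrix. The determinant is unchanged by reversing $\gamma$, so the law of $L_t$ is invariant under reversal, up to translation. Since $G^1_D(x,x)\ge1$ is increasing in $D$, the product formula gives
\begin{equation}\label{eq:submult}
w(\gamma)\le w(\gamma[0,i])\,w(\gamma[i,m])\qquad(0\le i\le m).
\end{equation}

\begin{lemma}\label{lem:escape}
Let $M_t=\max_{s\le t}|L_s|$. For $k,t\ge2$ and $q\ge1$,
\[
\bE\bigl[\Es_k(L_t)^q\bigr]\preceq_q\bigl(\log(k\wedge t)\bigr)^{-q/3}\qquad\text{and}\qquad \bE M_t\preceq t(\log t)^{-1/3}.
\]
\end{lemma}

\begin{proof}
By reversal, we may start the escaping walk from $0$ rather than from the tip of $L_t$. By monotonicity in $k$, we may assume $k\le t^{1/4}$. We have $\eta\subseteq L_t\cup X[t,\infty)$, so by \eqref{eq:exit} the inclusion $\eta\cap\Lambda(k)\subseteq L_t$ holds with probability $1-O(t^{-1/2})$. On this event, a $k$-step walk from $0$ that avoids $L_t$ also avoids $\eta$. The first bound now follows from Theorem~\ref{thm:inputs}(a).

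If $j$ is the last time in $[0,s]$ at which $X$ visits a given vertex of $L_s$, then $X[j+1,s]$ avoids $L_j$. Hence
\[
M_t\le k+\#\{j\le t:X[j+1,j+k]\cap L_j=\emptyset\}
\]
for every $k$, and $\bE M_t\le k+\sum_{j\le t}\bE\Es_k(L_j)$. Take $k=\lceil\sqrt t\,\rceil$ and apply the first bound to the terms with $j\ge k$.
\end{proof}

\subsection{Upper bounds}

In this subsection and the next, $n$ is assumed to be large, and sums over $\gamma$ are over finite simple paths starting at $0$.

\begin{proposition}\label{prop:upper}
For $0<\delta\le1/2$ and $p\ge1$,
\begin{align}
\E|\fB(n)|&\preceq_\delta n^2(\log n)^{-1/3+2\delta},\label{eq:U1}\\
\E\bigl|\fB(n)\setminus\Lambda\bigl(n^{1/2}(\log n)^{1/6+\delta}\bigr)\bigr|&\preceq_{\delta,p}n^2(\log n)^{-p},\label{eq:U2}\\
\E\bigl|\fB(n)\setminus\Lambda\bigl(n^{1/2}(\log n)^{2}\bigr)\bigr|&\preceq e^{-c(\log n)^2}.\label{eq:U3}
\end{align}
\end{proposition}

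This follows from two lemmas. The first turns sums over $\fB(n)$ into sums of the form $\sum_\gamma w(\gamma)F(\gamma)=\sum_t\bE F(L_t)$, and in particular proves \eqref{eq:intro}. The second truncates such sums.

\begin{lemma}\label{lem:formula}
$\P(\gamma\subseteq\fT)=w(\gamma)\Cp(\gamma)$ for every finite simple path $\gamma$.
\end{lemma}

\begin{lemma}\label{lem:trunc}
There is a constant $C_0$ such that, if $F\ge0$ vanishes on paths of length greater than $n$, then
\begin{equation}\label{eq:crude}
\sum_\gamma w(\gamma)F(\gamma)\le2\sum_{t\le C_0n\log n}\bE F(L_t).
\end{equation}
Moreover, for $0<\delta\le1/2$, $p\ge1$ and $N=n(\log n)^{1/3+\delta}$,
\begin{equation}\label{eq:fine}
\sum_\gamma w(\gamma)F(\gamma)\le2\sum_{t\le N}\bE F(L_t)+C_{\delta,p}\,n(\log n)^{-p}\max F.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The vertices of $\fB(n)$ correspond to the simple paths from $0$ in $\fT$ of length at most $n$. Take $F(\gamma)=\Cp(\gamma)\mathbf 1(|\gamma|\le n)$, so that $\max F\le n+1$. Lemma~\ref{lem:formula}, \eqref{eq:fine} and Theorem~\ref{thm:inputs}(b) give
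\[
\E|\fB(n)|\preceq_\delta N\,\bE\Cp(X[0,N])+\frac{n^2}{\log n}\preceq\frac{N^2}{\log n},
\]
which is \eqref{eq:U1}. Now multiply $F$ by the indicator that $\gamma$ ends outside $\Lambda(r)$. Then $\bE F(L_t)\preceq ne^{-cr^2/t}$ by \eqref{eq:exit}. With the stated values of $r$, \eqref{eq:fine} gives \eqref{eq:U2} and \eqref{eq:crude} gives \eqref{eq:U3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Let $m=|\gamma|$, write $H=H_R$, and let $\kappa(\cdot)$ count spanning trees. The uniform spanning tree of $H$ contains $\gamma$ with probability
\[
\frac{\kappa(H/\gamma)}{\kappa(H)}=\frac{\kappa(H/(\gamma\cup\partial))}{\kappa(H)}\cdot\frac{\kappa(H/\gamma)}{\kappa(H/(\gamma\cup\partial))}.
\]
Let $\Delta$ be the Dirichlet Laplacian on $\Lambda(R)$, so that $\Delta^{-1}=\frac18G^1_{\Lambda(R)}$. By the matrix-tree theorem and Jacobi's identity for complementary minors, the first factor is
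\[
\frac{\det(\Delta|_{\Lambda(R)\setminus\gamma})}{\det\Delta}=\det(\Delta^{-1}|_\gamma).
\]
By \eqref{eq:det}, this tends to $w(\gamma)/8$ as $R\to\infty$. By Kirchhoff's formula, the second factor is the effective conductance between $\gamma$ and $\partial$, which tends to $8\Cp(\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Fix $\gamma$ of length $m\le n$. Choose a walk with loop-erasure $\gamma$ with probability proportional to $8^{-\text{length}}$, and let $\xi$ be its length, so that $\Pr(\xi=t)=\bP(L_t=\gamma)/w(\gamma)$. Call $\gamma$ \textbf{$N$-slow} if $\Pr(\xi>N)>1/2$. If $\gamma$ is not $N$-slow, then
\[
w(\gamma)\le2\sum_{t\le N}\bP(L_t=\gamma).
\]
It therefore suffices to bound the total weight of the slow paths.

We have $\xi=m+\sum_{i=0}^m\xi_i$, where $\xi_i$ is the length of the loop at $\gamma_i$ and $\Pr(\xi_i=k)\le p^{D_i}_k(\gamma_i,\gamma_i)$. Let $i,k\ge1$ and $j=\lfloor k/3\rfloor$. Bound the middle $k-2j$ steps of the loop by \eqref{eq:green} and reverse its last $j$ steps. This gives
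\[
p^{D_i}_k(\gamma_i,\gamma_i)\preceq k^{-2}\,\bP_{\gamma_i}(X[0,j]\subseteq D_i)^2\le64\,k^{-2}\Es_{j+1}(\gamma[0,i-1])^2,
\]
where the second inequality holds because a walk from $\gamma_{i-1}$ steps to $\gamma_i$ with probability $1/8$. Define
\[
a(\beta)=1+\sum_{k=1}^{n^2}\frac{\Es_k(\beta)^2}{k},
\]
and note that $a\preceq\log n$. The mean of $\xi_i\wedge n^2$ is then $O(a(\gamma[0,i-1]))$ for $i\ge1$, and it is $O(\log n)$ for $i=0$. By Markov's inequality,
\begin{equation}\label{eq:slow}
\Pr(\xi>N)\preceq\frac1N\Bigl(\log n+\sum_{i<m}a(\gamma[0,i])\Bigr)\qquad(N\le n^2).
\end{equation}
The right side is $O(n\log n/N)$, so no path is $(C_0n\log n)$-slow if $C_0$ is large. This proves \eqref{eq:crude}.

Now let $N=n(\log n)^{1/3+\delta}$ and $q\ge1$. For $t\ge\sqrt n$, Minkowski's inequality and Lemma~\ref{lem:escape} give
\[
\bE[a(L_t)^q]^{1/q}\preceq_q1+\sum_{k=2}^{n^2}\frac1{k(\log k)^{2/3}}\preceq(\log n)^{1/3}.
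\]
Using $a\preceq\log n$ for $t<\sqrt n$, we deduce from \eqref{eq:submult} and two applications of \eqref{eq:crude} that
\[
\sum_{|\gamma|\le n}w(\gamma)\sum_{i<|\gamma|}a(\gamma[0,i])^q
\le\Bigl(\sum_{|\gamma|\le n}w(\gamma)a(\gamma)^q\Bigr)\Bigl(\sum_{|\gamma|\le n}w(\gamma)\Bigr)\preceq_qn^2(\log n)^{2+q/3}.
\]
On the other hand, if $\gamma$ is $N$-slow then $\sum_{i<|\gamma|}a(\gamma[0,i])\succeq N$ by \eqref{eq:slow}. Jensen's inequality then gives $\sum_{i<|\gamma|}a(\gamma[0,i])^q\succeq_qn(\log n)^{q/3+q\delta}$. Hence the $N$-slow paths of length at most $n$ have total weight $O_q(n(\log n)^{2-q\delta})$. Taking $q=(p+2)/\delta$ proves \eqref{eq:fine}.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} does not require it, the $\delta$ in \eqref{eq:U1} can be removed by quoting two more estimates. These are $\bP(|L_t|\le ct(\log t)^{-1/3})\preceq(\log t)^{-1/2}$, which follows from Lawler's concentration theorem \cite[Theorem 2.2]{HS}, and $\bE[\Cp(X[0,t])^2]\preceq(t/\log t)^2$ \cite{ASS}. Take $\delta=1/10$ in \eqref{eq:fine}. By Cauchy--Schwarz, the terms with $Cn(\log n)^{1/3}\le t\le N$ contribute $O(N^2(\log n)^{-5/4})$ when $C$ is large, which is negligible. Thus $\E|\fB(n)|\preceq n^2(\log n)^{-1/3}$, in agreement with \cite{Liu}.
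\end{remark}

\subsection{Lower bounds}

We prove a sharp lower bound, and a crude one that holds with very high probability.

\begin{proposition}\label{prop:lower}
We have
\begin{gather}
|\fB(n)|=\bOm\bigl(n^2(\log n)^{-1/3}\bigr),\label{eq:L1}\\
\P\bigl(|\fB(n)|\le n^2(\log n)^{-9}\bigr)\preceq e^{-c(\log n)^2}.\label{eq:L2}
\end{gather}
\end{proposition}

Both come from the next lemma. For a finite simple path $\gamma$, let $\P^\gamma$ be the law of $\fT$ given that $\gamma\subseteq\fT$. For an infinite simple path $\gamma$, let $\P^\gamma$ be the law of $\fT$ given that $\eta=\gamma$. In both cases $\P^\gamma$ is the weak limit of the uniform spanning trees of the contracted graphs $H_R/\gamma$, with the edges of $\gamma$ added back. This holds by definition in the first case, and by Wilson's algorithm rooted at infinity in the second.

\begin{lemma}\label{lem:growth}
There is a constant $K\ge1$ with the following property. Let $S$ be a finite non-empty subset of $\gamma$ and let $t\ge2$ be an integer. Let $U$ be the set of vertices whose path to $\gamma$ in $\fT$ has length at most $Kt(\log t)^{-1/3}$ and ends in $S+\Lambda(2K\sqrt t)$. Then
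\[
\P^\gamma\Bigl(|U|<\tfrac1{16}\,t\Cp(S)\Bigr)\le\min\left\{\frac{Ct}{\Cp(S)\log t},\ \exp\Bigl(-\frac{c\Cp(S)}t\Bigr)\right\}.
\]
\end{lemma}

\begin{proof}
The set $U$ depends on finitely many edges, so it suffices to prove the bound in $H_R/\gamma$ for all large $R$.

Place at each vertex of $\Z^4$ an infinite stack of independent uniform arrows. Let $X^x$ be the walk from $x$ that follows the $k$th arrow at a vertex on its $k$th departure from that vertex. All these walks use the same stacks, each starting from the top, and each is a simple random walk. If $\gamma$ is finite, give $\partial$ a stack as well. Now pop cycles in $H_R/\gamma$ with root $\gamma$. By Wilson's theorem (\cite{Wilson}, \cite[Section 4.1]{LP}), the result is a uniform spanning tree and does not depend on the order of popping. Therefore, \emph{simultaneously for all $x$} such that $X^x$ hits $\gamma$ before leaving $\Lambda(R)$, the path from $x$ to $\gamma$ in the tree is the loop-erasure of $X^x$ stopped at $\gamma$.

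Put $\ell=K\sqrt t$. Call a $t$-step walk $\omega$ \textbf{good} if
\begin{itemize}
\item $\omega\subseteq\Lambda(\omega_0,\ell)$,
\item $\Cp(\omega)\le Kt/\log t$, and
\item each initial segment of $\omega$ has a loop-erasure of length at most $Kt(\log t)^{-1/3}$.
\end{itemize}
By \eqref{eq:exit}, Theorem~\ref{thm:inputs}(b), Lemma~\ref{lem:escape} and Markov's inequality, we can fix $K$ so that $X[0,t]$ is good with probability at least $1/2$ for every $t\ge2$. Let $\sE_x$ be the event that $X^x[0,t]$ is good and hits $S$, let $Z=\sum_x\mathbf 1(\sE_x)$, and let $\mu=\E Z$. For large $R$, the event $\sE_x$ implies $x\in U$. Thus $|U|\ge Z$.

\medskip
\noindent\textbf{The mean.} Let $V=\sum_{s=1}^te_S(X_s)$, which vanishes unless $X[0,t]$ hits $S$. Goodness is translation invariant, so
\[
\sum_x\bE_x[V;\,X[0,t]\text{ good}]\ge\tfrac12\,t\Cp(S).
\]
By the Markov property and \eqref{eq:hit},
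\[
\sum_x\bE_x[V^2]\le2\sum_x\sum_{s=1}^t\bE_x[e_S(X_s)h_S(X_s)]=2t\Cp(S).
\]
Cauchy--Schwarz gives $\mu\ge t\Cp(S)/8$. It remains to bound $\P(Z\le\mu/2)$ in two ways.

\medskip
\noindent\textbf{The variance.} Let $\omega$ be a good walk from $x$. The event $\{X^x[0,t]=\omega\}$ depends only on the stacks on $\omega$. The events $\sE_y\cap\{X^y[0,t]\cap\omega=\emptyset\}$ and $\{X^y\text{ hits }\omega\}$ depend only on the other stacks. Also, a good walk from $y$ can meet $\omega$ only if $y\in\Lambda(x,2\ell)$. Hence, by \eqref{eq:hit} and \eqref{eq:green},
\[
\sum_y\Bigl(\P\bigl(\sE_y\mid X^x[0,t]=\omega\bigr)-\P(\sE_y)\Bigr)\le\sum_{y\in\Lambda(x,2\ell)}h_\omega(y)\preceq\ell^2\Cp(\omega)\preceq\frac{t^2}{\log t}.
\]
Multiplying by the probability of $\omega$ and summing over all good $\omega$ that hit $S$ gives $\operatorname{Var}Z\preceq\mu t^2/\log t$. Chebyshev's inequality yields the first bound.

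\medskip
\noindent\textbf{The exponential bound.} The event $\sE_x$ depends only on the stacks in $\Lambda(x,\ell)$. Divide $\Z^4$ into its $J\asymp t^2$ residue classes modulo $2\lceil\ell\rceil+1$, and write $Z=\sum_jZ_j$ accordingly. Each $Z_j$ is a sum of independent indicators. Using H\"older's inequality as in \cite{Janson},
\[
\E e^{-Z/J}\le\prod_j\bigl(\E e^{-Z_j}\bigr)^{1/J}\le e^{-(1-1/e)\mu/J}.
\]
Therefore $\P(Z\le\mu/2)\le e^{-(1/2-1/e)\mu/J}$, which yields the second bound.
\end{proof}

To apply this to the future of the origin, we need a lower bound on its capacity.

\begin{lemma}\label{lem:cap}
$\Cp(\eta\cap\Lambda(r))=\bOm(r^2/\log r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Realize $\eta$ as the loop-erasure of $X$ and let $S=\eta\cap X[0,N]$. By \eqref{eq:exit}, the range $X[0,\eps r^2]$ lies in $\Lambda(r)$ with probability close to $1$ when $\eps$ is small. It therefore suffices to show that $\Cp(S)=\bOm(N/\log N)$.

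Fix $s\le N$ and condition on $X[0,s]$. For a walk $X'$ started at $X_s$, let $I(X')$ be the least $i$ such that $X'$ visits the $i$th vertex of $L_s$. Let $\Phi$ be the distribution function of $I(X')$ when $X'$ is a simple random walk. The variable $I=I(X[s,\infty))$ also has distribution function $\Phi$. The vertices of $L_s$ with index at most $I$ are never erased, so they belong to $S$. An independent walk $X'$ therefore hits $S$ whenever $I(X')\le I$. This shows that $h_S(X_s)\ge\Phi(I)$, and hence that
\[
\bP\bigl(h_S(X_s)\le\eps\bigr)\le\bP\bigl(\Phi(I)\le\eps\bigr)\le\eps\qquad(\eps>0).
\]
By Markov's inequality, $\sum_{s=1}^Nh_S(X_s)\ge\eps N/2$ with probability at least $1-2\eps$. Since $G$ is a positive semidefinite kernel, \eqref{eq:hit} and Cauchy--Schwarz give
\[
\Bigl(\sum_{s=1}^Nh_S(X_s)\Bigr)^2\le\Cp(S)\sum_{s,s'=1}^NG(X_s,X_{s'}).
\]
The left side is $\bOm(N^2)$, and the double sum has mean $O(N\log N)$ by \eqref{eq:bubble}.
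\end{proof}

\begin{proof}[Proof of \eqref{eq:L1}]
By \eqref{eq:exit}, the last visit of $X$ to $\Lambda(2r)$ occurs at a time $\sigma=\bO(r^2)$. If $\eta_i\in\Lambda(2r)$, then $\eta[0,i]=L_j$ for some $j\le\sigma$, so $i\le M_\sigma$. Fix $\eps>0$. By Lemmas~\ref{lem:escape} and~\ref{lem:cap}, there is $\lambda$ such that, for all large $r$, with probability at least $1-\eps$,
\[
\Cp(\eta\cap\Lambda(r))\ge\frac{r^2}{\lambda\log r}\qquad\text{and}\qquad\eta\cap\Lambda(2r)\subseteq\eta\bigl[0,\lambda r^2(\log r)^{-1/3}\bigr].
\]
Condition on such an $\eta$. Apply Lemma~\ref{lem:growth} with $S=\eta\cap\Lambda(r)$ and $t=\lfloor\theta r^2\rfloor$, where $\theta\le1/(4K^2)$ is a constant small enough that the first bound in that lemma is at most $\eps$. For large $r$, the path from each vertex of $U$ to $\eta$ ends in $\Lambda(2r)$ and has length at most $r^2(\log r)^{-1/3}$. Thus, with probability at least $1-2\eps$,
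\[
\bigl|\fB\bigl((\lambda+1)r^2(\log r)^{-1/3}\bigr)\bigr|\ge|U|\succeq_\eps\frac{r^4}{\log r}.
\]
Now take $r$ to be a small multiple, depending on $\lambda$, of $n^{1/2}(\log n)^{1/6}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:L2}]
Call a simple path $\gamma$ of length $n$ \textbf{crowded} if $\Cp(\gamma)\le n(\log n)^{-3}$. We first show that crowded paths are very rare. Summing \eqref{eq:hit} over $x\in\gamma$ gives
\[
n+1\le\Cp(\gamma)\max_{y\in\gamma}\sum_{x\in\gamma}G(x,y).
\]
Let $N=C_0n\log n$ and $Q_y=\sum_{s\le N}G(X_s,y)$. If $L_t$ is crowded for some $t\le N$, then $Q_y\ge(\log n)^3$ for some $y\in\Lambda(N)$. Expanding the $k$th power, and using the Markov property and \eqref{eq:bubble}, gives Kac's moment bound $\bE Q_y^k\le k!\,(C\log n)^k$. Hence $\bP(Q_y\ge(\log n)^3)\preceq e^{-c(\log n)^2}$. By a union bound over $y$, Lemma~\ref{lem:formula} and \eqref{eq:crude}, the probability that $\fT$ contains a crowded path from $0$ is $O(e^{-c(\log n)^2})$.

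If $\gamma$ has length $n$, starts at $0$ and is not crowded, apply Lemma~\ref{lem:growth} with $S=\gamma$ and $t=\lfloor n(\log n)^{-5}\rfloor$. Since $U\subseteq\fB(2n)$, we get
\[
\P^\gamma\bigl(|\fB(2n)|\le cn^2(\log n)^{-8}\bigr)\le e^{-c(\log n)^2}.
\]
The tree always contains a path of length $n$ from $0$, and $\sum_{|\gamma|=n}\P(\gamma\subseteq\fT)\le|\Lambda(n)|$. A union bound over $\gamma$ thus shows that $|\fB(2n)|>cn^2(\log n)^{-8}$ with probability $1-O(e^{-c(\log n)^2})$. This implies \eqref{eq:L2}.
\end{proof}

\subsection{Containment of balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds on the volume follow from \eqref{eq:U1} and Markov's inequality, since $\delta$ is arbitrary. The lower bounds follow from \eqref{eq:L1}.

To prove \eqref{eq:contain}, we show that one distant point in the ball forces many. We may assume that $\delta\le1$ and that $n$ is large. Let $r=n^{1/2}(\log n)^{1/6+\delta}$ and $m=\lfloor n(\log n)^{-4}\rfloor$. By \eqref{eq:U3}, \eqref{eq:L2} and a union bound, with probability $1-O(e^{-c(\log n)^2})$ every $x\in\Lambda(n)$ satisfies
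\[
\fB(x,m)\subseteq\Lambda(x,n^{1/2})\qquad\text{and}\qquad|\fB(x,m)|\succeq n^2(\log n)^{-17}.
\]
On this event, if $x\in\fB(n)\setminus\Lambda(r)$, then the whole of $\fB(x,m)$ lies in $\fB(2n)\setminus\Lambda(r/2)$. By Markov's inequality and \eqref{eq:U2}, applied with $2n$, $\delta/2$ and $p+17$,
\[
\P\bigl(\fB(n)\nsubseteq\Lambda(r)\bigr)\preceq e^{-c(\log n)^2}+\frac{(\log n)^{17}}{n^2}\,\E\bigl|\fB(2n)\setminus\Lambda(r/2)\bigr|\preceq_{\delta,p}(\log n)^{-p}.\qedhere
\]
\end{proof}

\section{Random walk}\label{sec:walk}

We now deduce Theorem~\ref{thm:walk} from Theorem~\ref{thm:main}. Apart from the lower bound on the range, the argument is that of \cite[Section 3]{HH}. It uses the following four published facts, none of which was used above.
\begin{enumerate}
\item[(A)] The past of $0$ has intrinsic radius at least $r$ with probability $O((\log r)^{1/3}/r)$ \cite[Theorem 1.1]{HS}.
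\item[(B)] The set $W_r$ of vertices joined to $0$ by a path of $\fT$ inside $\Lambda(r)$ has $\E|W_r|\preceq r^4/\log r$ \cite[Proposition 7.3]{HS}.
\item[(C)] Let $f:\Z^4\to\{0,1\}$ be a translation-equivariant function of $\fT$, and let $d_f$ be the path metric on $\fT$ in which an edge $\{u,v\}$ has length $(f(u)+f(v))/2$. Then $\E\max_{i\le n}d_f(0,Y_i)^2\preceq n\,\P(f(0)=1)$ \cite[Corollary 2.5]{GH}.
\item[(D)] For all $n,r\ge1$, $p^\fT_{2n}(0,0)\preceq|\fB(r)|^{-1}+r/n$ \cite[proof of Proposition 3.1(a)]{KM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Let $\rho=\lceil n^{1/3}(\log n)^{1/9}\rceil$, so that $\rho^2(\log\rho)^{-1/3}\asymp n/\rho$. Let $\delta>0$ be arbitrary.

\medskip
\noindent\textbf{Upper bounds on displacement, range and return probability.} Let $f(v)$ indicate that the past of $v$ has intrinsic radius at least $\rho$. Each vertex of a geodesic has one of its endpoints in its past, so $d_\fT\le d_f+2\rho$. By (A) and (C),
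\begin{equation}\label{eq:disp}
\E\max_{i\le n}d_\fT(0,Y_i)^2\preceq\rho^2+n(\log n)^{1/3}/\rho\preceq\rho^2.
\end{equation}
Thus $Y[0,n]\subseteq\fB(\rho(\log n)^\delta)$ with probability tending to $1$. Theorem~\ref{thm:main} then bounds the extrinsic displacement and the range from above. By (D) with $r=\rho$ and Theorem~\ref{thm:main}, we have $p^\fT_{2n}(0,0)=\bO(\rho/n)$.

\medskip
\noindent\textbf{Lower bounds on displacement and return probability.} By reversibility and Cauchy--Schwarz,
\[
\bP^\fT(Y_n\in D)^2\preceq|D|\,p^\fT_{2n}(0,0)
\]
for every finite set $D$. For $D=\fB(\rho(\log n)^{-\delta})$, the right side tends to $0$ in probability, which bounds $d_\fT(0,Y_n)$ from below. For $D=W_r$ with $r=\eps n^{1/6}(\log n)^{2/9}$, the right side is $\bO(\eps^4)$ by (B), which bounds the extrinsic displacement from below. For $D=\fB(\rho(\log n)^{\delta})$, the left side tends to $1$ in probability, so $p^\fT_{2n}(0,0)=\bOm(\rho n^{-1}(\log n)^{-3\delta})$.

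\medskip
\noindent\textbf{Exit times.} The effective resistance from $0$ to the complement of $\fB(r)$ is at most $r+1$. So, given $\fT$, the expected number of visits to any one vertex before time $\tau_r$ is at most $8(r+1)$. Hence $\bE^\fT[\tau_n]\le8(n+1)|\fB(n)|$. Conversely, \eqref{eq:disp} and Markov's inequality give $\tau_n=\bOm(n^3(\log n)^{-1/3})$. Since $\tau_n=\bO(\bE^\fT[\tau_n])$, both bounds hold for both quantities.

\medskip
\noindent\textbf{Lower bound on the range.} Let $N_i$ be the number of visits to $Y_i$ during $[i,i+n]$. By \eqref{eq:disp} and the bound on visits just given, $N_0=\bO(\rho)$. The tree seen from $Y_i$ is stationary once we bias by the degree of the origin, so $\P(N_i>\lambda\rho)\le8\,\P(N_0>\lambda\rho)$. For large $\lambda$ it follows that, with probability close to $1$, at least half of the times $i\le n$ have $N_i\le\lambda\rho$. At most $\lambda\rho$ of these times are spent at any one vertex. The range is therefore $\bOm(n/\rho)$.
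\end{proof}

\end{document}
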